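\documentclass[aps,prd,onecolumn,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsmath,amsfonts}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{Loop quantization of vacuum Bianchi I cosmology with Thiemann's
Hamiltonian constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the loop quantization of the vacuum Bianchi I spacetimes when the
improved dynamics of Ashtekar and Wilson-Ewing is combined with Thiemann's
regularization, which represents the Lorentzian part of the Hamiltonian
constraint separately from the Euclidean one. The volume is quantized
polymerically and the anisotropies carry the Lebesgue measure. We prove that
the constraint is not essentially self-adjoint and that, in contrast with the
isotropic model, its deficiency indices are infinite. The reason is that its
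solutions contain, besides the Kasner waves of general relativity, de Sitter
waves of Planckian curvature in which the anisotropies freeze. We show that the
two kinds of waves are coupled for almost all anisotropy momenta, so that no
physical state avoids the de Sitter phase and none is confined to it. For a
class of self-adjoint extensions that includes all those conserving these
momenta, group averaging converges and the physical inner product is the flux
of the Kasner waves. The bounce is then a unitary map from contracting to
expanding Kasner data. We find a one-to-one correspondence between extensions
and unitary maps, so the constraint alone does not fix the outcome of the
bounce. Continuity of the anisotropies and their momenta across de Sitter
infinity reduces this ambiguity to one angle.
\end{abstract}

\maketitle

\section{Introduction}

Loop quantum cosmology (LQC) \cite{rev} applies the methods of loop quantum
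gravity (LQG) to spacetimes with a high degree of symmetry. Its best known
result is the replacement of the big bang by a bounce in isotropic universes
\cite{aps}. The vacuum Bianchi I model is the natural test of this result
beyond isotropy. Its singularity is due to Weyl curvature alone, and it
contains no matter that could serve as a clock.

The first complete loop quantization of this model was achieved by
Mart\'in-Benito, Mena Marug\'an, and Paw{\l}owski \cite{mmp}, with the
regularization of Chiou \cite{chiou}. In that scheme the constraint is a
polynomial in three commuting operators. This allowed those authors to show its
essential self-adjointness and, with spectral information that rested in part
on numerical work, to obtain the physical Hilbert space by group averaging. The
evolution was later studied in Refs. \cite{mmp2,djms}.

Two ingredients of that construction have since been revised. First, Ashtekar
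and Wilson-Ewing \cite{awe} introduced a different length for the holonomies,
which removes the dependence on the fiducial cell and is now the accepted one.
The three directions then cease to commute. For this scheme, Ref. \cite{mmw}
showed that vacuum solutions are determined by their data at the minimum
volume, and gave those data an inner product by means of reality conditions.
Second, all these works use the classical proportionality between the Euclidean
and Lorentzian parts of the constraint, whereas LQG regularizes the two parts
separately \cite{qsd}. In isotropic models the separate treatment
\cite{ydm,dl} changes the dynamics qualitatively. Assanioussi, Dapor, Liegener,
and Paw{\l}owski \cite{adlp} showed that a Planckian de Sitter phase emerges
and that the evolution operator has a $U(1)$ family of self-adjoint extensions.

The Bianchi I constraint that incorporates both revisions was derived by
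Garc\'ia-Quismondo and Mena Marug\'an \cite{gm1,gm2}, who represented it as an
operator and studied its superselection sectors. More recent work has dealt
with its effective dynamics. A damping of the shear after the bounce was
reported in Ref. \cite{gan}. Motaharfar and Singh \cite{ms} attributed it to
the de Sitter phase, and did not find this phase in their vacuum simulations.
To our knowledge, the self-adjointness, the physical Hilbert space, and the
quantum bounce of this model have all remained open.

In this paper we address these three questions analytically. We keep the
polymeric quantization of the volume and use the Lebesgue measure for the
anisotropies, for reasons explained in Sec. II. The results hold in every
superselection sector of the volume for Immirzi parameter $0<\gamma\le1$, a
range that contains the usual value $\gamma\approx0.24$.

We will see that the deficiency indices of the constraint are infinite. A
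self-adjoint extension amounts to a unitary operator $U$ that converts expanding
de Sitter waves into contracting ones. The central step is to prove that these
waves couple to the Kasner waves for almost all values of the anisotropy
momenta. For the extensions in a class defined in Sec. VI, this coupling allows
us to carry out the group averaging, which gives the physical Hilbert space
$L^2(\mathbb R^2)$ and a unitary scattering operator $\mathsf S_U$ for the
bounce. It also implies that the map $U\mapsto\mathsf S_U$ can be inverted. In
particular, within a dense set of states, any contracting Kasner state is taken
to any prescribed expanding one by some extension.

The rest of the paper has the following structure. Sec. II presents the
kinematics and Sec. III the constraint operator. In Sec. IV we densitize this
operator and reduce it to a family of difference operators, which are analyzed
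in Sec. V. The physical Hilbert space and the scattering operator are obtained
in Sec. VI. We discuss the results and their limitations in Sec. VII.

\section{Kinematics}

We consider diagonal Bianchi I spacetimes with three-torus topology. The
connection and the densitized triad have components $c^i$ and $p_i$
($i=1,2,3$), with $\{c^i,p_j\}=8\pi G\gamma\delta^i_j$, and the volume is
$V=\sqrt{|p_1p_2p_3|}$. In the scheme of Ref. \cite{awe}, the holonomies depend
on the connection through
\begin{equation}
b_i=\sqrt\Delta\,\frac{|p_i|}{V}\,c^i ,
\end{equation}
where $\Delta$ is the area gap. One introduces
$\lambda_i={\rm sgn}(p_i)\sqrt{|p_i|}/(4\pi\gamma G\hbar\sqrt\Delta)^{1/3}$ and
$v=2\lambda_1\lambda_2\lambda_3$, so that $|v|$ is proportional to $V$. On
states with all $\lambda_i>0$, the operator $\widehat{e^{\pm ib_i}}$ changes $v$
into $v\pm2$, multiplies $\lambda_i$ by $(v\pm2)/v$, and leaves the other two
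$\lambda$'s fixed. We will work in this octant and describe the anisotropies by
\begin{equation}
\beta_i=\ln\lambda_i-\frac13\ln\frac v2 .
\end{equation}
The vector $\beta$ lies in the plane $\Pi\subset\mathbb R^3$ of triples with
zero sum, on which the holonomies act by $v$-dependent translations
\cite{mmw,chn}.

These translations are unitary both for the discrete measure on $\Pi$ and for
the Lebesgue measure. With the discrete one, each superselection sector is
supported on a dense subset of $\Pi$ \cite{mmw}. It has been argued that a
single sector of this kind is unsuitable and that one should integrate over
sectors instead \cite{bpv,kp}. In that spirit, we take as kinematical Hilbert
space the functions $\psi(v,\beta)$, $v>0$, with
\begin{equation}
\|\psi\|^2=\sum_v\int_\Pi d^2\beta\,|\psi(v,\beta)|^2<\infty .
\end{equation}
We expand them in plane waves $e^{ik\cdot\beta}$, $k\in\Pi$, and call $k$ the
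anisotropy momentum.

Let $\hat N_i$ be the operator $\widehat{e^{ib_i}}$ multiplied on both sides by
the projector onto the open positive octant. At fixed $k$, it acts on functions
of $v>0$ as
\begin{equation}\label{N}
(\hat N_iu)(v)=\Big(1-\frac2v\Big)^{ik_i}u(v-2),\qquad
(\hat N_i^\dagger u)(v)=\Big(1+\frac2v\Big)^{ik_i}u(v+2),
\end{equation}
where the first expression is zero for $v\le2$. From now on, functions of $v$
are extended by zero to $v\le0$.

\section{Hamiltonian constraint}

With Thiemann's regularization and unit lapse, the constraint is
\cite{gm1,gm2}
\begin{equation}\label{class}
C=\frac{V}{16\pi G\gamma^2\Delta}\sum_{i\ne j}{\rm sgn}(p_ip_j)
\sin b_i\sin b_j\bigg[\gamma^2-\frac{1+\gamma^2}{4}
\sum_{l\ne i}\cos b_l\sum_{m\ne j}\cos b_m\bigg].
\end{equation}
The first sum runs over ordered pairs. The two terms in the square bracket give
the Euclidean and Lorentzian parts, respectively.

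In Ref. \cite{mmp} each sine is symmetrized with the sign of the triad. The
effect is to remove the transitions between opposite orientations. The
Lorentzian operator of Ref. \cite{gm2} does not preserve the orientation. We
retain this property by treating the cosines in the same way as the sines,
writing $\cos b_i=\frac12[\cos b_i+{\rm sgn}(p_i)\cos b_i\,{\rm sgn}(p_i)]$
before quantizing and discarding intermediate states of zero volume. In the
positive octant, these rules amount to
\begin{equation}
\widehat{\sin b_i}=\frac{\hat N_i-\hat N_i^\dagger}{2i},\qquad
\widehat{\cos b_i}=\frac{\hat N_i+\hat N_i^\dagger}{2}.
\end{equation}
We then define the symmetric operators
\begin{equation}
\widehat\Theta_i=\sqrt v\,\widehat{\sin b_i}\,\sqrt v,\qquad
\widehat\Upsilon_i=\frac14\sum_{l\ne i}\sqrt v\,
\Big(\widehat{\sin b_i}\,\widehat{\cos b_l}
+\widehat{\cos b_l}\,\widehat{\sin b_i}\Big)\sqrt v .
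\end{equation}
Up to a positive constant, Eq. \eqref{class} is represented by
$\widehat{[1/V]}{}^{1/2}\,\widehat\C\,\widehat{[1/V]}{}^{1/2}$, where
$\widehat{[1/V]}$ is the regularized inverse volume and
\begin{equation}\label{C}
\widehat\C=\frac16\sum_{i\ne j}\Big[\gamma^2\,\widehat\Theta_i\widehat\Theta_j
-(1+\gamma^2)\,\widehat\Upsilon_i\widehat\Upsilon_j\Big].
\end{equation}
The first term is the Euclidean operator of Refs. \cite{mmw,gm2}. The
zero-volume states are decoupled, as in Ref. \cite{mmp}.

\section{Densitized Hamiltonian constraint}

The inverse volume is a strictly positive function of $v$ in our octant. We can
therefore follow the densitization procedure of Ref. \cite{mmp} and work with
$\widehat\C$. This operator changes $v$ by $0$, $\pm4$, or $\pm8$, so we
restrict it to a semilattice
\begin{equation}
\mathcal L_\varepsilon=\{\varepsilon+4n:\ n=0,1,2,\dots\},\qquad
\varepsilon\in(0,4].
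\end{equation}
As its domain we take the kinematical states supported on finitely many points
of $\mathcal L_\varepsilon$. Since $k$ is conserved, $\widehat\C$ acts at each
$k$ as a Hermitian five-diagonal matrix $\C_k(v,v')$. Eq. \eqref{N} extends its
entries to entire functions on the complexification of $\Pi$. It also shows
that the transpose of $\hat N_i$ at $k$ is $\hat N_i^\dagger$ at $-k$, whence
\begin{equation}\label{transp}
\C_k^{\,T}=\C_{-k}.
\end{equation}

At $k=0$ the three shifts coincide and
$\widehat\Upsilon_i=\sqrt v\,(\hat N^2-\hat N^{\dagger2})\sqrt v/(4i)$. In
terms of $w=\sqrt v\,u$, and with $(\cdot)_+$ denoting the positive part, we get
\begin{align}
\frac{(\C_0u)(v)}{\sqrt v}={}&\frac{1+\gamma^2}{16}
\Big\{(v+4)[w(v+8)-w(v)]-(v-4)_+[w(v)-w(v-8)]\Big\}\nonumber\\
&-\frac{\gamma^2}{4}
\Big\{(v+2)[w(v+4)-w(v)]-(v-2)_+[w(v)-w(v-4)]\Big\}.\label{iso}
\end{align}

We will need two properties of $\C_k$ for general $k$. In both, the estimates
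are uniform on compact sets of the complex parameters.

The first concerns the matrix entries. At large $v$, each entry is $v^2$ times
a convergent power series in $1/v$. The momenta enter only through the factors
in Eq. \eqref{N}, so the coefficient of $v^2$ is independent of $k$ and the
coefficient of $v$ is affine in $k$. Because $\C_k$ is invariant under
permutations of the $k_i$, the linear part is a multiple of $k_1+k_2+k_3=0$.
Both coefficients can thus be read from Eq. \eqref{iso}, with the result
\begin{equation}\label{vHv}
\C_k=vHv+B_k,\qquad (H\xi)(v)=\sum_{m=-2}^{2}\alpha_{|m|}\,\xi(v+4m).
\end{equation}
Here $B_k$ is five-diagonal with bounded entries, and
\begin{equation}
\alpha_0=\frac{3\gamma^2-1}{8},\qquad \alpha_1=-\frac{\gamma^2}{4},\qquad
\alpha_2=\frac{1+\gamma^2}{16}.
\end{equation}
For $v>8$, $H$ multiplies $e^{-ibv/2}$ by $\sin^2b\,[(1+\gamma^2)\sin^2b-1]$.
It therefore annihilates the four functions
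\begin{equation}\label{kerH}
1,\qquad v,\qquad e^{\pm ib_0v/2},\qquad\text{where}\quad
\cot b_0=\gamma,\quad 0<b_0<\frac\pi2 .
\end{equation}

The second property concerns the action on powers of $v$. Consider a function
$v^s[A+O(v^{-2})]$, where the bracket is a convergent series in $1/v$.
According to Eq. \eqref{N}, $\widehat{\cos b_i}$ preserves this form with the
same constant $A$, whereas $\widehat{\sin b_i}$ turns it into
$v^{s-1}[2i(s+ik_i)A+O(v^{-2})]$. Hence $\widehat\Theta_i$ and
$\widehat\Upsilon_i$ both act on $v^{-1/2-i\omega}[A+O(v^{-2})]$ by multiplying
$A$ by $2(\omega-k_i)$. Since
$\sum_{i\ne j}(\omega-k_i)(\omega-k_j)=6\omega^2-k\cdot k$, we obtain
\begin{equation}\label{power}
(\C_k-\zeta)\,v^{-1/2-i\omega}=O(v^{-2})\,v^{-1/2-i\omega}
\qquad\text{for}\qquad \omega^2=\frac{k\cdot k}{6}-\frac\zeta4 .
\end{equation}
In what follows, $\omega$ and the eigenvalue $\zeta$ are always related in this
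way.

\section{Analysis of the constraint operator}

\subsection{Behavior at large volume}

We first determine the asymptotics of the solutions to $(\C_k-\zeta)u=0$. The
method is variation of constants, in the manner of the discrete Levinson
theorem \cite{bl}. We give the argument in full because we need analyticity in
the parameters, including the point $\omega=0$. Put $\delta=1/8$, let
$|\Imag\omega|<\delta$, and define
\begin{equation}
\phi_1=\frac{\cos(\omega\ln v)}{\sqrt v},\quad
\phi_2=\frac{\sin(\omega\ln v)}{\omega\sqrt v},\quad
\phi_3=\frac{\cos(b_0v/2)}{v},\quad
\phi_4=\frac{\sin(b_0v/2)}{v}.
\end{equation}
These functions are entire in $\omega^2$ and of order $v^{-1/2+\delta}$ at
most. Eqs. \eqref{vHv}--\eqref{power} give
\begin{equation}\label{res}
(\C_{\pm k}-\zeta)\phi_{1,2}=O(v^{-5/2+\delta}),\qquad
(\C_{\pm k}-\zeta)\phi_{3,4}=O(v^{-1}).
\end{equation}
Near $\omega=0$, the estimate for $\phi_2$ follows from the maximum principle
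in $\omega$.

For $\nu\in\mathcal L_\varepsilon$, we introduce the Wronskian
\begin{align}
W_\nu(\phi,u)&=\sum_{v\le\nu}\big[\phi\,\C_ku-u\,\C_{-k}\phi\big](v)\nonumber\\
&=\sum_{v\le\nu<v'}\big[\phi(v)\C_k(v,v')u(v')-\phi(v')\C_k(v',v)u(v)\big],
\label{W}
\end{align}
where we have used Eq. \eqref{transp}. It involves only the four points from
$\nu-4$ to $\nu+8$. Let $W^0_\nu$ be the same form for the matrix $H$. By Eq.
\eqref{vHv},
\begin{equation}
G_{ab}(\nu):=W_\nu(\phi_a,\phi_b)=W^0_\nu(v\phi_a,v\phi_b)+O(\nu^{-1+2\delta}).
\end{equation}
On any two of the functions \eqref{kerH}, $W^0_\nu$ is independent of $\nu$ for
$\nu>8$. It vanishes between an affine function and an exponential, because it
is also a polynomial in $\nu$ times $e^{\pm ib_0\nu/2}$. The remaining values
are
\begin{equation}
W^0_\nu(1,v)=4(\alpha_1+4\alpha_2)=1,\qquad
W^0_\nu(v\phi_3,v\phi_4)=\alpha_1\sin2b_0+2\alpha_2\sin4b_0
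=-\frac{\gamma}{2(1+\gamma^2)} .
\end{equation}
On the four relevant points, $v\phi_1$ and $v\phi_2$ differ from their tangent
lines at $\nu$ by $O(\nu^{-3/2+\delta})$, and their ordinary Wronskian equals
one. It follows that
\begin{equation}\label{G}
G(\nu)=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\oplus
\frac{\gamma}{2(1+\gamma^2)}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
+O(\nu^{-1+2\delta}).
\end{equation}

In particular, $G(\nu)$ is invertible for large $\nu$. Any sequence can then be
written on those four points as $u=\sum_az_a(\nu)\phi_a$, where $z=G^{-1}y$ and
$y_a(\nu)=W_\nu(\phi_a,u)$. If $u$ solves the eigenvalue equation at large $v$,
the first line of Eq. \eqref{W} gives
\begin{equation}\label{step}
y_a(\nu+4)-y_a(\nu)=-\big[u\,(\C_{-k}-\zeta)\phi_a\big](\nu+4).
\end{equation}
Since $|u(\nu+4)|\le{\rm const}\,\nu^{-1/2+\delta}|y(\nu)|$, this has the form
$y(\nu+4)=[1+O(\nu^{-3/2+\delta})]\,y(\nu)$. The error matrices are summable, so
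the infinite product, started at large $\nu$, converges locally uniformly to an
invertible matrix. Hence $y(\nu)$ and $z(\nu)$ have limits. Summing Eq.
\eqref{step} from $\nu$ to infinity and using Eqs. \eqref{res} and \eqref{G},
we find that $z_{1,2}(\nu)$ approach their limits with error
$O(\nu^{-1+2\delta})$, and $z_{3,4}(\nu)$ with error $O(\nu^{-1/2+\delta})$.

We conclude that \emph{every solution at large $v$ has an expansion}
\begin{equation}\label{asym}
u=\sum_{a=1}^4z_a\phi_a+O(v^{-9/8}),
\end{equation}
\emph{and $u\mapsto z$ is an isomorphism from these solutions onto
$\mathbb C^4$}. The $z_a$ are linear combinations of four consecutive values of
$u$ at large $v$, with coefficients holomorphic in $(k,\omega^2)$. All these
statements are uniform on compact sets of parameters.

From now on $k$ is real, except when we invoke analyticity. For $\omega\ne0$ we
rewrite Eq. \eqref{asym} as
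\begin{equation}\label{waves}
u=\sum_\pm\big(g_\pm\chi_\pm+q_\pm\sigma_\pm\big)+O(v^{-9/8}),\qquad
\chi_\pm=\frac{v^{\mp i\omega}}{\sqrt{2\omega v}},\qquad
\sigma_\pm=\sqrt{\frac{1+\gamma^2}{\gamma}}\,\frac{e^{\pm ib_0v/2}}{v}.
\end{equation}
The form
\begin{equation}\label{F}
F_\nu(u,u')=iW_\nu(\bar u,u')
=i\sum_{v\le\nu}\big[\bar u\,\C_ku'-u'\,\overline{\C_ku}\big](v)
\end{equation}
is a flux: $F_\nu(u,u)$ is the rate at which the squared norm leaves the region
$v\le\nu$ under $i\partial_\tau u=\C_ku$. For $\omega>0$, Eq. \eqref{G} yields
\begin{equation}\label{flux}
F_\infty(u,u')=\bar g_+g'_+-\bar g_-g'_-+\bar q_+q'_+-\bar q_-q'_- .
\end{equation}
Thus the label $+$ corresponds to expansion and the label $-$ to contraction.

The meaning of the two kinds of waves is as follows. At low curvature,
$\widehat\Theta_i$ is proportional to the volume times the $i$th Hubble rate,
and it acts on $\chi_\pm$ as $2(\pm\omega-k_i)$. For $\zeta=0$ we have
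$\omega=|k|/\sqrt6$, so $\chi_\pm$ are Kasner waves with exponents
\begin{equation}\label{kasner}
\kappa_i^\pm=\frac13\mp\frac{k_i}{3\omega},\qquad
\sum_i\kappa_i^\pm=\sum_i(\kappa_i^\pm)^2=1 .
\end{equation}
On $\sigma_\pm$, the three $b_i$ tend to the common value $\mp b_0$, which is
that of the de Sitter phase of Ref. \cite{adlp}. Moreover, $\sigma_\pm$ do not
depend on $k$. The distribution of $\beta$ in a packet of these waves is
therefore independent of $v$, i.e., the anisotropies freeze.

\subsection{Self-adjoint extensions}

The adjoint of $\C_k$ is defined on the sequences $u\in\ell^2$ with
$\C_ku\in\ell^2$. On this domain $F_\infty$ is the boundary form, which
vanishes whenever one of its arguments belongs to the domain of the closure. By
Eqs. \eqref{res} and \eqref{G}, the waves $\sigma_\pm$ are in the domain of the
adjoint, with $F_\infty(\sigma_\pm,\sigma_\pm)=\pm1$ and
$F_\infty(\sigma_+,\sigma_-)=0$.

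Let $\zeta$ be small and not real. Then $\omega$ is not real, and exactly one of
the waves $\chi_\pm$ is square summable. Call it $\chi$. This wave belongs to
the domain of the closure. Indeed, set $\chi_R(v)=\chi(v)\vartheta(v/R)$, where
$\vartheta$ is smooth, has compact support, and equals one near the origin.
Because $H$ annihilates affine functions and
$|(v\chi_R)''|\le{\rm const}\,|\chi|/v$, Eq. \eqref{vHv} gives
$|\C_k\chi_R|\le{\rm const}\,|\chi|$ uniformly in $R\ge1$. Dominated convergence
then shows that $\chi_R\to\chi$ in the graph norm.

The remainder in Eq. \eqref{waves} contributes $O(\nu^{-1/8})$ to $F_\nu$ when
paired with itself or with $\sigma_\pm$. Therefore, for a square summable $u$
that solves the equation at large $v$,
\begin{equation}\label{bv}
F_\infty(\sigma_\pm,u)=\pm q_\pm,\qquad F_\infty(u,u)=|q_+|^2-|q_-|^2 .
\end{equation}

Let us apply this at $k=0$. Since $\C_0(v,v+8)\ne0$, the solutions on the whole
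semilattice are determined by $u(\varepsilon)$ and $u(\varepsilon+4)$, which are
arbitrary. Square summability is one linear condition on them, so the
deficiency indices are at least one. Suppose that all these solutions were
square summable for $\Imag\zeta>0$. Some nonzero solution would then have
$q_-=0$, and hence $F_\infty(u,u)\ge0$. But Eq. \eqref{F} gives
$F_\infty(u,u)=-2\Imag\zeta\,\|u\|^2<0$. The case $\Imag\zeta<0$ is analogous.
Thus $\C_0$ has deficiency indices $(1,1)$, and $\sigma_\pm$ span the domain of
its adjoint modulo that of its closure.

Now let $\K\subset\Pi$ be a bounded set of positive measure. The states with
$k\in\K$ form an invariant subspace $\ell^2\otimes L^2(\K)$. On it, by Eq.
\eqref{vHv}, $\widehat\C$ differs from $\C_0\otimes1$ by a bounded symmetric
operator, which changes neither the domains nor the boundary form. Modulo the
domain of the closure, each element of the domain of the adjoint is then
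$q_+\sigma_++q_-\sigma_-$ with unique $q_\pm\in L^2(\K)$, and the boundary form
is $\|q_+\|^2-\|q_-\|^2$. Von Neumann's theory \cite{rs} leads to the following
conclusion. \emph{The constraint $\widehat\C$ has infinite deficiency indices.
Its self-adjoint extensions on $\ell^2\otimes L^2(\K)$ are exactly those defined
by a boundary condition}
\begin{equation}\label{bc}
q_-=Uq_+,\qquad U\ \text{unitary on }L^2(\K).
\end{equation}

\subsection{Generalized eigenstates}

Let $\mathcal G\subset\Pi$ be the set where $\C_k(v,v+8)\ne0$ for all
$v\in\mathcal L_\varepsilon$. Each of these entries is analytic in $k$ and
nonzero at $k=0$. By Eq. \eqref{vHv}, only finitely many of them can vanish on
a given bounded set. Hence $\mathcal G$ is open, contains the origin, and has a
complement of measure zero. For $k\in\mathcal G$, the solutions on the whole
semilattice form a two-dimensional space. We call them regular solutions.

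Take $\zeta=0$ and $k\in\mathcal G\setminus\{0\}$. The flux \eqref{F} vanishes
on regular solutions, so Eq. \eqref{flux} implies
\begin{equation}\label{cons}
|g_+|^2+|q_+|^2=|g_-|^2+|q_-|^2 .
\end{equation}
If $g_-=q_-=0$, all four amplitudes vanish and so does the solution. The pair
$(g_-,q_-)$ therefore parametrizes the regular solutions, and
\begin{equation}\label{M}
\begin{pmatrix}g_+\\q_+\end{pmatrix}=
\mathsf M\begin{pmatrix}g_-\\q_-\end{pmatrix},\qquad
\mathsf M(k)=\begin{pmatrix}r&t'\\t&r'\end{pmatrix},
\end{equation}
with $\mathsf M$ unitary and continuous in $k$. In particular,
\begin{equation}\label{unit}
|t'|=|t|,\qquad |r|^2=|r'|^2=1-|t|^2 .
\end{equation}
This matrix describes a single bounce and does not depend on the extension. The
coefficient $t$ is the amplitude for a contracting Kasner universe to emerge as
an expanding de Sitter universe.

\subsection{Coupling between the Kasner and de Sitter waves}

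Eq. \eqref{M} shows that $t(k)=0$ if and only if some nonzero regular solution
has $g_\pm=0$, or equivalently $z_1=z_2=0$. Let $D(k)$ be the determinant of the
map $(u(\varepsilon),u(\varepsilon+4))\mapsto(z_1,z_2)$ at $\zeta=0$. It is
defined on all of $\mathcal G$, including the origin, and for $k\neq0$ it has
the same zeros as $t$. We will prove that $D(0)\ne0$ and then use analyticity.

Suppose that $\C_0u=0$ has a nonzero solution with $z_1=z_2=0$. Put
\begin{equation}
a=\frac\varepsilon4\in(0,1],\qquad
x=\cos2b_0=\frac{\gamma^2-1}{\gamma^2+1}\in(-1,0].
\end{equation}
Let $w_n$ be the value of $\sqrt v\,u$ at $v=4(n+a)$, and let
$d_n=w_n-w_{n-1}$, with $w_{-1}=0$. By Eq. \eqref{asym}, $w_n=O(n^{-1/2})$, and
therefore $\sum_{n\ge0}d_n=0$. For $n\ge0$, define
\begin{equation}\label{j}
j_n=(n+a+1)d_{n+2}-x(2n+2a+1)d_{n+1}+(n+a)d_n .
\end{equation}
Using $4\gamma^2/(1+\gamma^2)=2(1+x)$ in Eq. \eqref{iso}, we see that
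$\C_0u=0$ is equivalent to
\begin{equation}\label{jeq}
j_n=j_{n-1}\quad(n\ge1),\qquad j_0=aw_1-(1+x)(2a-1)_+w_0 .
\end{equation}
Thus $j_n$ is a constant $j$, and
\begin{equation}
\frac{j}{n+a+1/2}=d_{n+2}-2xd_{n+1}+d_n+\frac{d_{n+2}-d_n}{2n+2a+1}.
\end{equation}
The sum over $n$ of the right-hand side converges, which forces $j=0$. Eq.
\eqref{jeq} then fixes $w_1$ in terms of $w_0$, so $w_0\ne0$ and we can set
$w_0=1$.

Introduce $Z(s)=\sum_nd_ns^n$ and $Q(s)=1-2xs+s^2$ for $0<s<1$. Multiplying
$j_n=0$ by $s^{n+2}$ and summing gives
\begin{equation}
sQZ'+\Big[(a-1)Q+\frac s2Q'\Big]Z=a-1+\mu s,\qquad \mu=ad_1-x(2a-1),
\end{equation}
or equivalently
\begin{equation}\label{ode}
\big(s^{a-1}Q^{1/2}Z\big)'=s^{a-2}Q^{-1/2}(a-1+\mu s).
\end{equation}
According to Eq. \eqref{jeq}, $\mu=a-1$ if $a\ge1/2$, and $\mu=x(1-2a)-a$ if
$a<1/2$. To integrate, we use the function
\begin{equation}
h(s)=(1+s)Q^{-1/2},\qquad h'(s)=(1+x)(1-s)Q^{-3/2}.
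\end{equation}
One can check by differentiation that
\begin{equation}\label{Zsol}
s^{a-1}Q^{1/2}Z=
\begin{cases}
\displaystyle s^{a-1}h(s)-\int_0^s\rho^{a-1}h'(\rho)\,d\rho, & a\ge1/2,\\[3mm]
\displaystyle s^{a-1}[1-(1+2x)s]\,Q^{-1/2}+\int_0^s\rho^{a}h'(\rho)\,d\rho,
& a<1/2 .
\end{cases}
\end{equation}
No integration constant appears. For $a<1$, both sides are $s^{a-1}$ times a
power series, and for $a=1$ they agree at $s=0$.

By Abel's theorem, $\sum_nd_n=0$ implies that the left-hand side of Eq.
\eqref{Zsol} tends to zero as $s\to1$. The right-hand side tends to
\begin{equation}\label{I}
I(a)=\begin{cases}
\displaystyle 1-\int_0^1(\rho^{a-1}-1)\,h'(\rho)\,d\rho, & a\ge1/2,\\[3mm]
\displaystyle \frac{-2x}{\sqrt{2-2x}}+\int_0^1\rho^a\,h'(\rho)\,d\rho, & a<1/2 .
\end{cases}
\end{equation}
Since $-1<x\le0$, we have $Q\ge1$ and $0<h'<1$ on $(0,1)$. The second
expression is then positive, and the first exceeds
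$1-\int_0^1(\rho^{-1/2}-1)\,d\rho=0$. This contradiction proves that
$D(0)\ne0$.\footnote{This is the only step that uses $\gamma\le1$. For any
$\gamma>0$, $h'$ is positive, so each branch of Eq. \eqref{I} is strictly
monotonic in $a$, and $I(1)=1$. Our results therefore hold also for $\gamma>1$,
with the possible exception of two sectors with $\varepsilon\ne4$.}

Consider now any disc in $\Pi$ centered at the origin, and choose $\nu$ so
large that the construction of Sec. V\,A applies from $\nu$ onwards throughout
the disc. Solving the recurrence up to $\nu+8$ requires division by
$\C_k(v,v+8)$ once for each $v\le\nu$. Since $\omega^2=k\cdot k/6$, the product
$D(k)\prod_{v\le\nu}\C_k(v,v+8)^2$ extends to a real analytic function on the
disc. It does not vanish at the origin, so its zeros have measure zero. We
conclude that \emph{the set}
\begin{equation}
\mathcal R=\{k\in\mathcal G\setminus\{0\}:\ t(k)\ne0\}
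\end{equation}
\emph{is open and its complement in $\Pi$ has measure zero}.

For $k\in\mathcal R$, a regular solution with $\zeta=0$ vanishes if either both
$g_\pm$ or both $q_\pm$ vanish. A square summable solution must have $g_\pm=0$.
Consequently, no self-adjoint extension of $\widehat\C$ has a normalizable state
in its kernel.

\section{The physical Hilbert space}

Choose a countable partition of $\mathcal R$ into measurable sets, each with
compact closure in $\mathcal R$. We call them cells. Imposing a condition
\eqref{bc} on every cell defines a self-adjoint extension $\widehat\C_U$, where
$U$ is now a unitary operator on $L^2(\Pi)$ that leaves the cells invariant.
This is the class of extensions that we consider, for an arbitrary partition.
It contains all the extensions that commute with $k$, for which $U$ is
multiplication by a phase $e^{i\theta(k)}$. Since different cells do not mix,
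we can work on one cell $\K$. There, by Eq. \eqref{unit}, $1/t$ and $1/t'$ are
bounded and $\sup|r|=\sup|r'|<1$.

Let $\mathcal V_U$ be the space of families $\Psi(v,k)$ of regular solutions
with $\zeta=0$ whose amplitudes belong to $L^2(\K)$ and satisfy Eq. \eqref{bc}.
Regarding the entries of $\mathsf M$ as multiplication operators, we obtain
from Eqs. \eqref{bc} and \eqref{M}
\begin{equation}\label{S}
q_-=(1-Ur')^{-1}Ut\,g_-,\qquad
g_+=\mathsf S_Ug_-,\qquad
\mathsf S_U=r+t'(1-Ur')^{-1}Ut .
\end{equation}
The inverse exists because $\|Ur'\|<1$. Hence $g_-$ is free in $L^2(\K)$ and
determines $\Psi$. The same holds for $g_+$, as one sees by replacing
$\mathsf M$ and $U$ with their inverses. Integrating Eq. \eqref{cons} and using
$\|q_+\|=\|q_-\|$, we get $\|g_+\|=\|g_-\|$. Therefore $\mathsf S_U$ is unitary.

We next apply group averaging \cite{ga} to a kinematical state $\psi$ with
momenta in $\K$ and finite support in $v$:
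\begin{equation}\label{P}
\mathcal P\psi=\lim_{\eta\to0^+}\int_{\mathbb R}d\tau\,
e^{-\eta|\tau|}e^{-i\tau\widehat\C_U}\psi
=-i\lim_{\eta\to0^+}\big[(\widehat\C_U-i\eta)^{-1}
-(\widehat\C_U+i\eta)^{-1}\big]\psi .
\end{equation}
The limit is meant in $L^2(\K)$ at each $v$. To prove that it exists, we
construct the resolvent. The closure of $\K$ is compact and excludes $k=0$, so
there is a disc of values of $\zeta$, centered at zero and independent of $k$,
on which the following statements remain true. The root $\omega$ with positive
real part is holomorphic and satisfies $|\Imag\omega|<\delta$. The pair
$(g_-,q_-)$ parametrizes the regular solutions. The resulting matrix
$\mathsf M(k,\zeta)$ is holomorphic in $\zeta$, with $\sup|r'|<1$.

For such $\zeta$, solve $(\C_k-\zeta)u=\psi$ by recurrence from vanishing
initial values. The result satisfies the homogeneous equation at large $v$. By
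adding a regular solution, we obtain a solution $u_0$ with $g_-=q_-=0$. Let $e$
be the regular solution with $g_-=0$ and $q_-=1$, and set
\begin{equation}\label{resol}
u^+(\zeta)=u_0+e\,(1-Ur')^{-1}U\,q_+[u_0].
\end{equation}
This function solves the inhomogeneous equation, has $g_-=0$, and obeys Eq.
\eqref{bc}. Its amplitudes and its value at each $v$ are holomorphic in
$\zeta$, as elements of $L^2(\K)$.

If $\Imag\zeta>0$, then $\Imag\omega$ is negative and bounded away from zero on
$\K$. Thus $u^+$ is normalizable and, by Eq. \eqref{bv}, belongs to the domain
of $\widehat\C_U$. It follows that $u^+(\zeta)=(\widehat\C_U-\zeta)^{-1}\psi$.
Exchanging the labels $\pm$ gives a second holomorphic family $u^-(\zeta)$,
which has $g_+=0$ and equals $(\widehat\C_U-\zeta)^{-1}\psi$ for
$\Imag\zeta<0$. So the limit \eqref{P} exists, and
\begin{equation}
\mathcal P\psi=-i\,[u^+(0)-u^-(0)]\in\mathcal V_U,\qquad
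g_+[\mathcal P\psi]=-i\,g_+[u^+(0)] .
\end{equation}
By Stone's formula, the spectral measure of $\psi$ is absolutely continuous
near zero, with an analytic density.

To compute the inner product, take any $\Psi\in\mathcal V_U$ and integrate
$F_\infty(\Psi,u^+(0))$ over $\K$. Eq. \eqref{F} gives
$i\langle\Psi|\psi\rangle_{\rm Kin}$, which is a finite sum in $v$. In Eq.
\eqref{flux}, the de Sitter terms cancel because both arguments obey Eq.
\eqref{bc}, and only the term in $g_+$ survives. Hence
\begin{equation}\label{green}
\langle\Psi|\psi\rangle_{\rm Kin}
=\int_\K d^2k\;\overline{g_+[\Psi]}\;g_+[\mathcal P\psi].
\end{equation}
Choosing $\Psi=\mathcal P\psi'$, we arrive at the physical inner product,
\begin{equation}\label{ip}
\langle\mathcal P\psi'|\mathcal P\psi\rangle_{\rm Phy}
:=\langle\mathcal P\psi'|\psi\rangle_{\rm Kin}
=\int_\K d^2k\;\overline{g_\pm[\mathcal P\psi']}\;g_\pm[\mathcal P\psi].
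\end{equation}
Either sign can be used, since $\mathsf S_U$ is unitary. This is an instance of
the relation between group averaging and Klein-Gordon products discussed in
Ref. \cite{hm}.

Eq. \eqref{green} also shows that the averaged states are dense in
$\mathcal V_U$. If $\Psi$ is orthogonal to all of them, then
$\langle\Psi|\psi\rangle_{\rm Kin}=0$ for every $\psi$, and so $\Psi=0$. Summing
over cells, we conclude that \emph{group averaging converges for every
extension $\widehat\C_U$, and either of the Kasner amplitudes $g_\pm$ identifies
the physical Hilbert space with}
\begin{equation}
\mathcal H^{\rm Phy}_{\varepsilon,U}\cong L^2(\Pi,d^2k).
\end{equation}
The operators $k$ and $i\partial_k$ acting on $g_-$ form a complete set of
Dirac observables, which describes the contracting universe. The same operators
acting on $g_+$ describe the expanding one. The two sets are related by
$\mathsf S_U$, in accordance with the scattering picture of LQC \cite{scat}.

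It remains to determine which scattering operators can occur. Eq. \eqref{S} is
a linear fractional transformation of the type familiar from network theory
\cite{red}, and the result of Sec. V\,D makes it invertible. Let $\mathsf S$ be
an arbitrary unitary operator on $L^2(\K)$. For each $g_-\in L^2(\K)$, Eq.
\eqref{M} determines a unique family of regular solutions with
$g_+=\mathsf Sg_-$. Its de Sitter amplitudes are
\begin{equation}
q_-=t'^{-1}(\mathsf S-r)\,g_-,\qquad
q_+=t'^{-1}(r'\mathsf S-\det\mathsf M)\,g_- .
\end{equation}
Both operators on the right are boundedly invertible, because
$|\det\mathsf M|=1$ and $\sup|r|=\sup|r'|<1$. Besides, Eq. \eqref{cons} gives
$\|q_+\|=\|q_-\|$. The map from $q_+$ to $q_-$,
\begin{equation}\label{inv}
U=t'^{-1}(\mathsf S-r)(r'\mathsf S-\det\mathsf M)^{-1}t' ,
\end{equation}
is therefore unitary, and it is the only boundary condition satisfied by all
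these solutions. We conclude that, \emph{for any partition into cells,
$U\mapsto\mathsf S_U$ is a bijection of the set of unitary operators on
$L^2(\Pi)$ that leave the cells invariant}.

Any compact subset of $\mathcal R$ can be taken as one of the cells. Given two
unit vectors of $L^2(\Pi)$ with compact support in $\mathcal R$, there is thus
a self-adjoint extension for which the first, regarded as a contracting Kasner
state, bounces into the second.

\section{Conclusions and discussion}

We have carried the quantization of vacuum Bianchi I through to the physical
Hilbert space and the Dirac observables, using the improved dynamics of Ref.
\cite{awe} and the full constraint of Refs. \cite{gm1,gm2}. As in Ref.
\cite{mmp}, zero volume is absent from the theory and no condition has to be
imposed at the singularity. In addition, every physical state has contracting
and expanding Kasner components of equal flux, and in this sense it bounces.
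Every nonzero physical state also has a de Sitter component.

The main difference with respect to Ref. \cite{mmp} is that a condition is now
needed at infinite volume. In the isotropic model this condition involves one
phase \cite{adlp}. Here it involves a unitary operator, and Eq. \eqref{inv}
shows that this freedom passes entirely to the scattering operator. The
classical conservation of $k$ is not enough to remove it. Eqs. \eqref{S} and
\eqref{inv} imply that $\mathsf S_U$ commutes with $k$ exactly when $U$ does.
In that case, Eq. \eqref{kasner} gives $\kappa_i^+=2/3-\kappa_i^-$, the
transition rule found by Wilson-Ewing in the standard effective dynamics
\cite{we}. Even then, $\mathsf S_U$ can be any phase function of $k$, which
displaces and distorts a wave packet in the anisotropies at will.

A stronger requirement is suggested by the freezing of the anisotropies. The
Fourier transforms of $q_+$ and $q_-$ are wave functions of the spatial
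conformal metric at the future infinity of one de Sitter phase and at the past
infinity of the next. It is natural to ask that both $\beta$ and $k$ be
continuous across this junction, i.e., that $U$ commute with both. Since these
operators act irreducibly, $U$ is then a constant $e^{i\theta}$, and
\begin{equation}
\mathsf S_\theta(k)=r+\frac{e^{i\theta}\,t\,t'}{1-e^{i\theta}r'} .
\end{equation}
This is the anisotropic counterpart of the family of Ref. \cite{adlp}. It is
selected by an additional physical condition and not by self-adjointness.

Our results do not contradict the absence of a de Sitter phase in the effective
vacuum solutions of Ref. \cite{ms}. We have not estimated $|t|$, which may be
very small for large $k$. However, a small $|t|$ does not by itself make the
de Sitter component negligible. For $U=e^{i\theta}$ we have
$|q_\pm|=|t\,g_-|/|1-e^{i\theta}r'|$. The Poisson integral and Eq. \eqref{unit}
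then give, for fixed incoming data,
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\,\|q_\pm\|^2=\|g_-\|^2 .
\end{equation}
On average over these extensions, the flux through de Sitter infinity is exactly
the flux of the Kasner universe. When $|t|$ is small, this flux is concentrated
in narrow resonances.

The analysis extends directly to a massless scalar field. If $p$ is its
suitably rescaled momentum, $\C_k$ is replaced with $\C_k+p^2$ and
$\omega^2=|k|^2/6+p^2/4$ on the constraint. The determinant $D$ is analytic in
$(k,p)$ in the same sense as before and has the same value at the origin. The
construction of Sec. VI then applies with $\Pi\times\mathbb R$ in place of
$\Pi$.

Finally, let us state the limits of what has been proved. The description of
the extensions is unchanged by any symmetric modification of the constraint
that is bounded on bounded sets of momenta, but the proof that $t\ne0$ uses the
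factor ordering of Sec. III. We have not performed the group averaging for
extensions that admit no partition into cells. Nor have we treated the discrete
inner product for the anisotropies used in Refs. \cite{mmw,gm2}, for which the
spectral problem is a different one. These cases, and the behavior of $t$ at
large $k$, are left for future work.

\end{document}
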